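\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\nz}{\nabla_0}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Comparison via the heat equation]{Comparison for the mean curvature
flow in Carnot groups via the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{mean curvature flow, Carnot groups, comparison principle,
viscosity solutions}

\begin{abstract}
We give a short and elementary proof of the comparison principle of Capogna
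and Citti for the generalized mean curvature flow in Carnot groups. The proof
uses only calculus and the Euclidean heat kernel, and it does not require the
solutions to be bounded or continuous. We also include a direct construction
of weak solutions and some geometric consequences.
\end{abstract}
\maketitle

\section{Introduction}

The level set method of Evans and Spruck \cite{ES} and of Chen, Giga and Goto
\cite{CGG} continues the mean curvature flow past its singularities, by
regarding the moving hypersurface as a level set of a viscosity solution of a
degenerate parabolic equation. Capogna and Citti \cite{CC} carried this method
over to a Carnot group $G$ with horizontal frame $X_1,\dots,X_m$. There the
equation reads
\begin{equation}\label{PDE}
\p_t u=\sum_{i,j=1}^m\bigg(\delta_{ij}-\frac{X_iu\,X_ju}{|\nz u|^2}\bigg)X_iX_ju
\quad\text{in } G\times(0,\infty),
\end{equation}
where $\nz u=(X_1u,\dots,X_mu)$. It is singular wherever $\nz u=0$, and this
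can happen even on smooth level sets.

The subject of this paper is the main comparison theorem of \cite{CC}, namely
Theorem 3.1 there. Write $x_H\in\R^m$ for the first layer component of
$x\in G$. The theorem says that {\it a bounded subsolution $u$ stays below a
bounded supersolution $v$, provided $u(x,0)\le v(y,0)$ whenever $x_H=y_H$ and
one of the two initial data is uniformly continuous.} Comparison has since
been obtained under other hypotheses, for solutions which are constant outside
a compact set. Ferrari, Liu and Manfredi \cite{FLM} treat axisymmetric
solutions in the Heisenberg group. Baspinar and Citti \cite{BC} treat groups
of step two, with a different condition at the points where $\nz u=0$.

The proof in \cite{CC} follows the usual route to second order comparison
principles (see \cite{CIL}). One regularizes $u$ and $v$ by the subelliptic
sup and inf convolutions of Wang \cite{Wang} and doubles the space and time
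variables. One then shows that the horizontal gradient does not vanish at the
maximum point. Finally one appeals to the theorems of Aleksandrov and Jensen,
in order to find points where both functions are twice differentiable.

Our proof needs none of these tools, nor the theorem on sums of \cite{CIL},
nor the Euclidean comparison theorem. We never test $u$ against $v$. Instead
we test each of them against the same smooth function, a solution $h$ of the
{\it linear} heat equation in $\R^m$. The heat equation differs from
\eqref{PDE} by one second derivative, in the direction of the gradient, and we
absorb this term with a penalization that solves the heat equation in one
variable. It follows that in time $\tau$ the distance between the projections
to $\R^m$ of $\{u>a\}$ and $\{v<b\}$ drops by at most $O(\tau^2)$. Hence it
does not drop at all.

Several ingredients come from the Euclidean theory. The underlying fact, that
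the distance from a generalized flow is a supersolution of the heat equation
away from the flow, goes back to Evans, Soner and Souganidis \cite{ESS}; see
also \cite{CM} for recent related inequalities. The closest earlier argument
known to us is that of Chambolle, Morini and Ponsiglione \cite{CMP}, who derive
an inclusion principle for crystalline flows from a distributional parabolic
inequality for distance functions. Alternating diffusion with the computation
of a distance is a known approximation scheme, see \cite{CDM}. The control of
a two-point function by a one-dimensional parabolic profile is familiar from
the work of Andrews and Clutterbuck \cite{AC}. In $\R^m$ the monotonicity of
the distance between two flows is the avoidance principle, for which we refer
to \cite{ES}, \cite{HW} and \cite{White}. Our contribution is the one-step
estimate of Lemma \ref{heat} and the resulting proof, which stays the same in
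every Carnot group.

\medskip

The paper is organized as follows. In Section 2 we recall the notion of weak
solution and introduce two auxiliary functions. In Section 3 we prove
\cite[Theorem 3.1]{CC} in full, and in a slightly stronger form. The remaining
sections are complements which play no role in that proof. In Section 4 we
construct weak solutions without Riemannian approximation or parabolic
regularity theory, for bounded data that are uniformly continuous in the right
invariant distance. This is a smaller class than the bounded continuous data
in the statement of \cite[Theorem 5.3]{CC}. In Section 5 we deduce uniqueness
for cylindric data and finite time extinction. We do not discuss the separate
comparison result for graphs, \cite[Theorem 3.3]{CC}.

\section{Definitions and preliminary results}

\subsection{Carnot group structure}
Let $G$ be a simply connected Lie group with stratified Lie algebra
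$V^1\oplus\dots\oplus V^r$. Choose a basis $X_1,\dots,X_n$ of left invariant
vector fields with $X_i\in V^{d(i)}$, whose first $m$ elements span $V^1$. We
use exponential coordinates $x=(x_H,x_V)\in\R^m\times\R^{n-m}$ and identify
$e\in\R^m$ with $\sum_{i\le m}e_iX_i$. The symbols $|\cdot|$, $\dist$, $D$,
$D^2$ and $\Delta$ have their Euclidean meaning. We let $\nz^2\phi$ be the
symmetric part of the matrix $(X_iX_j\phi)_{i,j\le m}$. Since
$(xy)_H=x_H+y_H$, for every $g\in C^2(\R^m)$ one has
\begin{equation}\label{proj}
\nz[g(x_H)]=Dg(x_H),\qquad \nz^2[g(x_H)]=D^2g(x_H).
\end{equation}

The polynomial $N(x)=\sum_i x_i^{2r!/d(i)}$ is positive away from the origin
and homogeneous of degree $2r!$ under the group dilations. Its horizontal
derivatives are homogeneous polynomials of lower degree, so they are bounded
by a multiple of $1+N$. Therefore $\rho=\log(1+N)$ is smooth and nonnegative,
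vanishes only at the origin, and satisfies
\begin{equation}\label{rho}
\rho(x)\to\infty\ \text{ as } x\to\infty,\qquad
|\nz\rho|+|\nz^2\rho|\le C\ \text{ in } G.
\end{equation}
Here and below $C$ denotes a constant depending only on $G$ and its frame.

\subsection{Weak solutions}
We call $\eta\in\R^m$ a {\it direction} of $p\in\R^m$ if $|\eta|\le1$ and
$p=|p|\eta$. Thus $\eta=p/|p|$ when $p\ne0$, while every $\eta$ in the closed
unit ball is a direction of $0$. This relation is preserved under limits of
$(p,\eta)$. Set
$$L_\eta\phi=\tr\nz^2\phi-\langle\nz^2\phi\,\eta,\eta\rangle .$$

\begin{dfn}\label{weak}
An upper semicontinuous function $u:G\times[0,\infty)\to\R$ is a {\it weak
subsolution} of \eqref{PDE} if the following holds. Whenever $\phi$ is $C^2$
and $u-\phi$ has a local maximum at a point with $t>0$, at that point
$$\p_t\phi\le L_\eta\phi\quad\text{for some direction $\eta$ of }\nz\phi .$$
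A function $v$ is a {\it weak supersolution} if $-v$ is a weak subsolution. A
{\it weak solution} is a function with both properties.
\end{dfn}

For continuous functions this is \cite[Definition 2.1]{CC}.

\subsection{Preliminary results}
We need one instance of the familiar invariance of \eqref{PDE} under
relabeling of the level sets.

\begin{lemma}\label{relabel}
If $u$ is a weak subsolution, $a\in\R$ and $K>0$, then $w=-Ke^{K(a-u)}$ is a
weak subsolution.
\end{lemma}

\begin{proof}
Write $u=\gamma(w)$, where $\gamma$ is smooth on $(-\infty,0)$ and
$\gamma'>0$. Let $w-\phi$ have a local maximum, which we may take to be zero.
Then $u-\gamma(\phi)$ has a local maximum at the same point. The vectors
$\nz\gamma(\phi)$ and $\nz\phi$ have the same directions $\eta$, and for these
$$L_\eta\gamma(\phi)=\gamma'L_\eta\phi
+\gamma''\big(|\nz\phi|^2-\langle\nz\phi,\eta\rangle^2\big)=\gamma'L_\eta\phi .$$
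Dividing the inequality for $\gamma(\phi)$ by $\gamma'$ gives the one for
$\phi$.
\end{proof}

Our penalization is the solution of the one-dimensional heat equation with
initial datum $|s|$,
$$\Theta(s,t)=\int_\R|s+y|\,\Gamma(y,t)\,dy,\qquad
\Gamma(y,t)=(4\pi t)^{-1/2}e^{-y^2/4t}.$$
For $t>0$ it is smooth and even in $s$, and
\begin{equation}\label{theta1}
\Theta\ge|s|,\qquad \Theta_t=\Theta_{ss}=2\Gamma>0,\qquad
\Theta_s>0\ \text{ for } s>0 .
\end{equation}
If $s>0$ then $|s+y|\le s+y+2y^4/s^3$, because $s+y<0$ forces $|y|>s$. The
first and fourth moments of $\Gamma(\cdot,t)$ are $0$ and $12t^2$, so
\begin{equation}\label{theta2}
\Theta(s,t)\le s+24\,t^2/s^3\quad\text{for } s>0 .
\end{equation}

\section{The comparison principle}

\begin{thrm}\label{main}
Let $u$ be a weak subsolution and $v$ a weak supersolution of \eqref{PDE}.
Assume that

(i) $u(x,0)\le v(y,0)$ whenever $x_H=y_H$;

(ii) at least one of $u(\cdot,0)$, $v(\cdot,0)$ is uniformly continuous.

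\noindent Then $u(x,t)\le v(y,t)$ whenever $x_H=y_H$ and $t\ge0$. In
particular $u\le v$ in $G\times[0,\infty)$.
\end{thrm}

\begin{rmrk}
No bound or growth condition is imposed on $u$ and $v$. In (ii) one may use
the left invariant or the right invariant gauge (or Carnot--Carath\'eodory)
distance, or the Euclidean distance in exponential coordinates.
\end{rmrk}

Given $a,b\in\R$, consider the subsets of $\R^m$
$$A_t=\{x_H\ |\ u(x,t)>a\},\qquad B_t=\{y_H\ |\ v(y,t)<b\}.$$
The next lemma is the only step of the proof that uses the equation.

\begin{lemma}\label{heat}
Let $u$ be a weak subsolution. Let $h$ be bounded and continuous on
$\R^m\times[0,\infty)$, and smooth with $h_t=\Delta h$ for $t>0$. If
$h(\xi,0)\le|\xi-\zeta|$ for all $\xi\in\R^m$ and $\zeta\in A_0$, then
$$h(\xi,t)\le\Theta(|\xi-\zeta|,t)\quad\text{for all } t>0,\ \xi\in\R^m
\text{ and }\zeta\in A_t .$$
\end{lemma}

\begin{proof}
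{\bf 1.} Fix $\alpha>0$ and $K>\sup|h|$, and let $w<0$ be the subsolution of
Lemma \ref{relabel}. For $x\in G$, $z\in\R^m$ and $t\ge0$ set
$\Psi(z,t)=\Theta(|z|,t+\alpha)$ and
$$\Phi(x,z,t)=w(x,t)+h(x_H+z,t)-\Psi(z,t)-\alpha t .$$
Since $\Theta$ is even, $\Psi$ is $C^2$ on $\R^m\times[0,\infty)$. It suffices
to show that $\Phi\le0$. Indeed, the lemma then follows on letting
$\alpha\to0$ and $K\to\infty$, since $w\to0$ at each point where $u>a$.

We have $\Phi\le0$ at $t=0$. If $u(x,0)>a$, this is because
$h(x_H+z,0)\le|z|\le\Psi$. If $u(x,0)\le a$, it is because $w(x,0)\le-K$.

\medskip {\bf 2.} Suppose that $\Phi>0$ somewhere, and let $\lambda>0$ be
small. The function $\Phi-\lambda\rho(x)$ is upper semicontinuous and at most
$K-|z|-\alpha t-\lambda\rho(x)$. Hence it attains a positive maximum at a point
$(\bar x,\bar z,\bar t)$ with
\begin{equation}\label{compact}
\bar t>0,\qquad |\bar z|+\alpha\bar t\le K .
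\end{equation}
In the rest of this step the derivatives of $h$ are evaluated at
$(\bar x_H+\bar z,\bar t)$ and those of $\Psi$ at $(\bar z,\bar t)$. Maximality
in $z$ gives
$$Dh=D\Psi,\qquad D^2h\le D^2\Psi .$$
Maximality in $(x,t)$ allows us to test $w$ with
$$\phi(x,t)=\Psi(\bar z,t)-h(x_H+\bar z,t)+\alpha t+\lambda\rho(x).$$
By \eqref{proj}, there is a direction $\eta$ of
$-D\Psi+\lambda\nz\rho(\bar x)$ such that
$$\Psi_t-h_t+\alpha\le-\Delta h+\langle D^2h\,\eta,\eta\rangle
+\lambda L_\eta\rho(\bar x).$$
The terms $h_t$ and $\Delta h$ cancel, and \eqref{rho} yields
\begin{equation}\label{key}
\Psi_t+\alpha\le\langle D^2\Psi\,\eta,\eta\rangle+C\lambda .
\end{equation}

\medskip {\bf 3.} By \eqref{compact}, $(\bar z,\bar t,\eta)$ converges to some
$(z,t,\eta_0)$ along a sequence $\lambda\to0$. By \eqref{rho} and \eqref{key},
$\eta_0$ is a direction of $-D\Psi(z,t)$, and at $(z,t)$
$$\Psi_t+\alpha\le\langle D^2\Psi\,\eta_0,\eta_0\rangle .$$
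If $z\ne0$, then $D\Psi=\Theta_s\,z/|z|$ with $\Theta_s>0$. So
$\eta_0=-z/|z|$ and the right side equals $\Theta_{ss}$. If $z=0$, then
$D^2\Psi=\Theta_{ss}I$ and the right side is at most $\Theta_{ss}$. Since
$\Psi_t=\Theta_{ss}$ by \eqref{theta1}, in both cases $\alpha\le0$, a
contradiction.
\end{proof}

We agree that the distance from the empty set is $+\infty$.

\begin{prop}\label{avoid}
Let $u$ be a weak subsolution and $v$ a weak supersolution. For all
$a,b\in\R$ the function $t\mapsto\dist(A_t,B_t)$ is nondecreasing.
\end{prop}

\begin{proof}
{\bf 1.} Put $\ell(t)=\frac12\dist(A_t,B_t)$ and let $R>0$ be a real number
with $R\le\ell(0)$. Let $h$ be the convolution of
$\min\{\dist(\cdot,A_0),2R\}$ with the heat kernel of $\R^m$. By the triangle
inequality, $2R-h(\xi,0)\le|\xi-\zeta'|$ for all $\zeta'\in B_0$. Thus Lemma
\ref{heat} applies both to $(u,a,h)$ and to $(-v,-b,2R-h)$. Given $\tau>0$,
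$\zeta\in A_\tau$ and $\zeta'\in B_\tau$, add the two resulting inequalities at
$\xi=(\zeta+\zeta')/2$. The function $h$ cancels, and we find
$$R\le\Theta\big(\tfrac12|\zeta-\zeta'|,\tau\big).$$
If $\ell(\tau)<R'$, this and \eqref{theta1}, \eqref{theta2} give
$R\le R'+24\tau^2/R'^3$. We may start at any time $t$ instead of $0$, so for
$R'>0$
\begin{equation}\label{step}
\ell(t)\ge R>R'+24\,\tau^2/R'^3\quad\Longrightarrow\quad\ell(t+\tau)\ge R' .
\end{equation}

\medskip {\bf 2.} Fix $T>0$ and real numbers $0<R'<R\le\ell(t)$. Choose
$k\in\N$ so large that $(R-R')/k>24(T/k)^2/R'^3$, and divide each of the
intervals $[t,t+T]$ and $[R',R]$ into $k$ equal parts. Applying \eqref{step}
$k$ times we obtain $\ell(t+T)\ge R'$. Since $R'\in(0,\ell(t))$ is arbitrary,
$\ell(t+T)\ge\ell(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $(u,v)$ by $(-v,-u)$ if necessary, we may assume that $u(\cdot,0)$
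is uniformly continuous. Let $a>b$, and suppose that $u(x,0)>a$ and
$v(y,0)<b$. Put $e=y_H-x_H$. According to the distance used in (ii), let $x'$
be $x\exp(e)$, $\exp(e)x$ or $(y_H,x_V)$. Then $x'$ is at distance at most
$C|e|$ from $x$, and $x'_H=y_H$. By (i) we have $u(x',0)<b$, hence
$u(x,0)-u(x',0)>a-b$. Uniform continuity now bounds $|e|$ from below, that is,
$\dist(A_0,B_0)>0$.

By Proposition \ref{avoid}, $A_t\cap B_t=\emptyset$ for all $t\ge0$. In other
words, $u(x,t)>a>b>v(y,t)$ is impossible when $x_H=y_H$. As $a>b$ are
arbitrary, the theorem follows.
\end{proof}

\section{Existence of weak solutions}

In this section we obtain solutions as limits of an explicit iteration. For
$m=2$ it is the game of Kohn and Serfaty \cite{KS}, which was adapted to the
Heisenberg group in \cite{FLM}; see \cite{OR} for games in Carnot groups and
\cite{DDR} for a stochastic construction. The passage to the limit follows
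Barles and Souganidis \cite{BS}. Compactness comes, as in \cite{CC}, from the
invariance of the problem under left translations.

\begin{thrm}\label{exist}
Let $f:G\to\R$ be bounded, and assume that
$\omega(g)=\sup_{x}|f(gx)-f(x)|$ tends to $0$ as $g\to0$. Then \eqref{PDE} has
a bounded weak solution $u\in C(G\times[0,\infty))$ such that $u(\cdot,0)=f$
and $|u(gx,t)-u(x,t)|\le\omega(g)$.
\end{thrm}

\begin{rmrk}
The hypothesis holds if $f$ is continuous and constant outside a compact set.
It also holds if $f$ is bounded and has bounded right invariant gradient,
which is the quantity controlled by the estimates of \cite[Section 5]{CC}. We
make no claim for arbitrary bounded continuous $f$.
\end{rmrk}

\begin{proof}
If $m=1$ take $u(x,t)=f(x)$. From now on $m\ge2$.

\medskip {\bf 1.} For $\e>0$ set $\tau=\e^2/(2(m-1))$ and, for $w\in C(G)$,
$$Sw(x)=\min\ \frac1{m-1}\sum_{i=1}^{m-1}\max_{\pm}\,
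w\big(x\exp(\pm\e e_i)\big),$$
the minimum being over all orthonormal bases $e_1,\dots,e_m$ of $\R^m$. The
operator $S$ maps $C(G)$ into itself and preserves order. It commutes with left
translations, with the addition of constants and with multiplication by
positive constants. For $\phi\in C^2$, Taylor's formula along the curves
$s\mapsto x\exp(se_i)$ gives, locally uniformly as $\e\to0$,
\begin{equation}\label{taylor}
\frac{S\phi-\phi}{\tau}=\min\bigg\{L_{e_m}\phi
+\frac2\e\sum_{i=1}^{m-1}|\langle\nz\phi,e_i\rangle|\bigg\}+o(1).
\end{equation}
The sum vanishes when $e_m$ is a direction of $\nz\phi$. Hence the same
expansion and \eqref{rho} give $|S\phi-\phi|\le C\tau$ in all of $G$ for
$\phi=\pm\rho$.

\medskip {\bf 2.} Let $u_k=S^kf$. By the properties of $S$,
$$|u_k|\le\sup|f|,\qquad |u_k(gx)-u_k(x)|\le\omega(g).$$
Consequently, for each compact $E\subset G$ and each $\sigma>0$ there is $M>0$,
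independent of $k$ and $\e$, such that
$$|u_k(x)-u_k(x_0)|\le\sigma+M\rho(x_0^{-1}x)\quad
\text{for } x_0\in E,\ x\in G .$$
Apply $S^j$ to these upper and lower bounds on $u_k$ and evaluate at $x_0$.
The result is
$$|u_{k+j}(x_0)-u_k(x_0)|\le\sigma+CMj\tau .$$
Define $u^\e(\cdot,k\tau)=u_k$ and interpolate linearly in time. By the
Arzel\`a--Ascoli theorem, along a sequence $\e\to0$ the functions $u^\e$
converge locally uniformly in $G\times[0,\infty)$. The limit $u$ is bounded and
continuous, and has the required initial datum and modulus.

\medskip {\bf 3.} Let $u-\phi$ have a local maximum (resp.\ minimum) at
$(x_0,t_0)$, $t_0>0$. Adding a quartic to $\phi$, we may assume that it is
strict. Let $(x_\e,t_\e)$ maximize (resp.\ minimize) $u^\e-\phi$ over the
points of $G\times\tau\N$ in a small fixed compact neighborhood of
$(x_0,t_0)$. Then $(x_\e,t_\e)\to(x_0,t_0)$. Since
$u^\e(\cdot,t_\e)=S[u^\e(\cdot,t_\e-\tau)]$, for small $\e$ we get
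$$\phi(x_\e,t_\e)\le S[\phi(\cdot,t_\e-\tau)](x_\e)\qquad(\text{resp. }\ge).$$
Therefore $\p_t\phi(x_0,t_0)\le\mu_\e+o(1)$ (resp.\ $\ge$), where $\mu_\e$ is
the minimum in \eqref{taylor} at the point $(x_\e,t_\e-\tau)$.

At that point $\mu_\e\le L_{\eta_\e}\phi$ for a unit direction $\eta_\e$ of
$\nz\phi$. Passing to a convergent subsequence of $\eta_\e$ we see that $u$ is
a subsolution. The same bound shows that a minimizing basis satisfies
$\langle\nz\phi,e_i\rangle=O(\e)$ for $i<m$. So, along a subsequence and up to
sign, its last vector $e_m$ tends to a direction of $\nz\phi(x_0,t_0)$. Since
$\mu_\e\ge L_{e_m}\phi$, the function $u$ is also a supersolution.
\end{proof}

\section{Some geometric properties of the flow}

We end with two consequences of Section 3, which extend observations made in
\cite[Section 6]{CC}. Both hold for all weak solutions, bounded or not.

\begin{cor}
(i) If $f$ is uniformly continuous and depends only on $x_H$, then there is at
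most one weak solution with initial datum $f$, and it depends only on
$(x_H,t)$.

(ii) Let $u$ be a weak solution with $u(x,0)=c$ for $|x_H|>R$. Then $u(x,t)=c$
for $|x_H|^2>R^2-2(m-1)t$. In particular, if $m\ge2$, all the other level sets
are empty for $t>R^2/(2(m-1))$.
\end{cor}

\begin{proof}
For (i), apply Theorem \ref{main} to any two solutions, possibly equal, in
both orders.

For (ii), let $R_1>R$ and $v(y,t)=R_1^2-|y_H|^2-2(m-1)t$. At a local minimum of
$v-\phi$ we have $\nz^2\phi\le-2I$, so $L_\eta\phi\le-2(m-1)=\p_t\phi$ for every
unit vector $\eta$. Thus $v$ is a weak supersolution. With $a=c$ and $b=0$ one
has $\dist(A_0,B_0)\ge R_1-R$, and Proposition \ref{avoid} shows that $u\le c$
wherever $v<0$. Let $R_1\to R$, and repeat the argument for $-u$.
\end{proof}

\end{document}
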